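# A short proof of resolution by weighted blow-ups for excellent stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** McQuillan proved that a reduced excellent Deligne–Mumford stack of characteristic zero is resolved by iterating one functorial weighted blow-up, with no memory of earlier steps. We give a short proof of this theorem in full generality, using only standard commutative algebra. The main observation is that the optimality of a weighted centre is witnessed by finitely many linear identities among derivatives of initial forms. These identities survive base change, spreading out and passage to the Rees algebra. One comparison lemma therefore gives uniqueness of the centre, functoriality, semicontinuity and the drop of the invariant.

## 1. Introduction

### 1.1. The theorem

All rings are noetherian $\mathbb Q$-algebras. A *stack* is a reduced Deligne–Mumford stack with an étale cover by an excellent noetherian $\mathbb Q$-scheme, as in [McQ]. It need not be separated, equidimensional or of finite dimension. Quasi-excellent stacks are included, since quasi-excellent schemes are étale locally excellent [ILO, Exp. XIV, §2].

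Given elements $\xi_1,\dots,\xi_r$ of a ring and rationals $w_1\ge\dots\ge w_r>0$, let $F(\xi,w)$ be the filtration by the ideals
$$F^t=(\xi^\alpha:\ \alpha\in\mathbb N^r,\ w\cdot\alpha\ge t),\qquad t\in\mathbb Q .$$
We put $w_i=0$ for $i>r$. Sequences are always ordered lexicographically.

A *regular weighted centre* on a stack $X$ is a filtration $\mathcal F$ of $\mathcal O_X$ by coherent ideals, trivial outside a regular closed substack $Z$, with two properties at each point of $Z$ in an étale chart:

- Near the point, $\mathcal F=F(\xi,w)$, where the $\xi_i$ generate the ideal of $Z$. The weights $w$ are the same at all points.
- The $\xi_i$ lift to part of a regular system of parameters of a regular local ring surjecting onto the completed local ring.

Let $N$ be the least common denominator of the $w_i$. The *weighted blow-up* of $\mathcal F$ is
$$\mathrm{Bl}_{\mathcal F}X=\big[(\operatorname{Spec}_X\mathcal R\setminus V(\mathcal R_{>0}))/\mathbb G_m\big],\qquad \mathcal R=\bigoplus_{d\in\mathbb Z}\mathcal F^{d/N}T^d\subset\mathcal O_X[T^{\pm1}].$$
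It is Deligne–Mumford, proper over $X$, an isomorphism outside $Z$, and compatible with flat base change [ATW, QR]. It is reduced because $\mathcal R$ is, so it is again a stack in our sense. For our centres the integers $Nw_i$ are coprime, and this is the "smoothed weighted blow up" of [McQ].

**Theorem** (McQuillan). *To every stack $X$ one can attach a proper birational morphism $M(X)\to X$ and a function $\operatorname{inv}_X$ from $|X|$ to the finitely supported sequences of non-negative integers. The function is upper semicontinuous, takes finitely many values, vanishes exactly at the regular points, and is compatible with pull-back by regular morphisms. With $\operatorname{inv}(X)=\max\operatorname{inv}_X$, the following hold.*

- **(M1)** *If $X$ is singular, $M(X)$ is the weighted blow-up of a regular weighted centre supported on the locus where $\operatorname{inv}_X$ is maximal.*
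- **(M2)** *$M(X)=X$ if and only if $X$ is regular.*
- **(M3)** *If $X'\to X$ is regular (for instance étale) and $\operatorname{inv}(X')=\operatorname{inv}(X)$, then $M(X')=M(X)\times_XX'$.*
- **(M4)** *If $X'\to X$ is regular, then $\operatorname{inv}(X')\le\operatorname{inv}(X)$.*
- **(M5)** *If $X$ is singular, then $\operatorname{inv}(M(X))<\operatorname{inv}(X)$.*

*Moreover, $M^j(X)$ is regular for $j\gg0$.*

In [McQ] the invariant is rational with "self-bounding denominators". Ours is integral, so that condition holds trivially.

### 1.2. Previous proofs

Resolution in characteristic zero is due to Hironaka [Hir]. The weighted form without memory was found by McQuillan, with Marzo [McQ], and independently for varieties by Abramovich, Temkin and Włodarczyk [ATW].

For varieties, the proof was simplified by Włodarczyk [Wło] (see also [ABQTW]) and by Brais [Br], following Abramovich, Quek and Schober [AQS]. These proofs use derivations on a smooth ambient variety. An excellent scheme need have neither a regular ambient scheme nor enough derivations.

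I know of two treatments of the excellent case.

- McQuillan builds the centre by a double induction, possibly infinite, using vector fields on weighted projective stacks. He proves the drop by a separate computation on the exceptional divisor. He then develops a relative invariant for semicontinuity, and descends the centre using $\hat A\otimes_A\hat A$.
- Temkin first develops canonical centres on schemes with enough derivations [T1]. A second paper [T2] extends the theory to excellent schemes, and obtains non-embedded resolution through subschemes called tubes.

### 1.3. What is new

The theorem is not new. The contribution is the proof, which has two new ingredients.

1. **A witness for optimality that involves only initial forms** (Definition 2), with a comparison result valid at every prime (Proposition 4). Functoriality, generic constancy of the invariant and its drop are each proved by observing that the same witness still works. Generic constancy thus needs no derivations on the scheme.
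2. **The ideal $I^\flat=I+K^2$**, where $K$ defines the components of least dimension. It handles non-equidimensional stacks with no separate procedure. Remark 8 shows why such a device is needed.

The resolution-theoretic content is then two short finite inductions in a power series ring, Propositions 3 and 4. The proof uses no coefficient ideals, limits of coordinate changes, relative invariant, tubes, or preliminary theory for schemes with derivations. It quotes no result about resolution.

Several ideas are borrowed. The centre as the optimal admissible one is from [ATW]. The induction in Proposition 3 is Brais's "Method 1", a form of maximal contact. Witnesses are related to Tschirnhaus coordinates (compare [T1]) and to the non-degeneracy condition of [McQ]. Proving the drop at the vertex of the extended Rees algebra is Włodarczyk's idea [Wło]. The first entry of the invariant, the plan of completing and then descending, and the two-step proof of semicontinuity (credited there to Dade) are in [McQ].

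### 1.4. Standard facts

We use the following facts from [EGA, §7.8] and [Mat].

**Excellence.** Complete local rings are excellent. Excellence is preserved by localisation and by finite type extension. An excellent ring is catenary and has open regular locus. If $A$ is excellent and local, then $A\to\hat A$ is regular, so radical ideals extend to radical ideals. If $A$ is also a domain, then $\hat A$ is equidimensional.

**Cohen's theory.** Every subfield of a complete local $\mathbb Q$-algebra lies in a coefficient field. A *presentation* of a local ring $A$ is an isomorphism $\hat A=P/I$ with $P$ complete regular local. It is *minimal* if $I\subset\mathfrak m_P^2$, that is, if $\dim P$ equals the embedding dimension $\operatorname{edim}A$. Minimal presentations exist, and any two are isomorphic over $\hat A$.

**Flatness.** Flat maps satisfy going-down and the dimension formula, and commute with colon ideals. If $A\to B$ is flat, $E\subset A$ is $\mathfrak p$-primary and $\mathfrak pB$ is prime, then $EB$ is $\mathfrak pB$-primary [Mat, Theorems 7.4, 9.5, 15.1, 23.2].

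## 2. Optimal centres in a power series ring

Let $P$ be a complete regular local ring with residue field $k$. A *pair* $(x,w)$ consists of a regular system of parameters $x_1,\dots,x_n$ and rational weights $w_1\ge\dots\ge w_r>0$, with $0\le r\le n$. Its *centre* is $F=F(x,w)$.

Write $P=k[[x_1,\dots,x_n]]$. Then $F^t$ consists of the series all of whose monomials have weight at least $t$. Each $f\in F^t$ is a finite sum as below, with $\alpha\in\mathbb N^r$ and $c_\alpha\in P$. We define its *initial form* by
$$f=\sum_{w\cdot\alpha\ge t}c_\alpha x^\alpha,\qquad \operatorname{in}_tf=\sum_{w\cdot\alpha=t}\bar c_\alpha X^\alpha\in k[X_1,\dots,X_r]. \tag{1}$$
This is well defined: when $w\cdot\alpha=t$, the residue $\bar c_\alpha$ is the coefficient of $x^\alpha$ in the series $f$.

**Lemma 1.**

(a) *Let $i\le r$ and $g\in F^{w_i}$, and suppose the monomial $X_i$ occurs in $\operatorname{in}_{w_i}g$. Replacing $x_i$ by $g$ gives a pair with the same centre. If $\operatorname{in}_{w_i}g=X_i$, all initial forms are unchanged too.*

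(b) *If a derivation $D$ of $P$ kills $x_1,\dots,x_{l-1}$, then $DF^t\subset F^{t-w_l}$ for all $t$. If moreover $w_l>0$, then for $f\in F^t$,*
$$\operatorname{in}_{t-w_l}(Df)=\sum_{m\ge l,\ w_m=w_l}\overline{Dx_m}\ \frac{\partial\operatorname{in}_tf}{\partial X_m}. \tag{2}$$

*Proof.* (a) Write $g=cx_i+g_0$, where $g_0\in F^{w_i}$ does not involve $x_i$. Then $c$ is a unit and $x_i=c^{-1}(g-g_0)$. So the new system is a regular system of parameters, and each of the two filtrations contains the other. The last claim holds because initial forms are multiplicative.

(b) Apply $D(cx^\alpha)=D(c)x^\alpha+\sum_{m\ge l}c\,\alpha_mD(x_m)\,x^\alpha/x_m$ to each term of (1). ∎

For $i\le r$, let $S_i$ be the finite set of $\alpha\in\mathbb N^r$ such that $w\cdot\alpha=1-w_i$ and $\alpha_l=0$ whenever $w_l<w_i$.

**Definition 2.** A *witness* is a family of polynomials $\varphi_{i\alpha}$ in $X_1,\dots,X_r$, homogeneous of weight $1$, such that
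$$X_i=\sum_{\alpha\in S_i}\partial^\alpha\varphi_{i\alpha}\qquad(1\le i\le r). \tag{3}$$
Let $J\subset P$ be an ideal. The pair $(x,w)$ is *admissible* for $J$ if $J\subset F^1$. It is *rigid* for $J$ if there is a witness with $\varphi_{i\alpha}=\operatorname{in}_1f_{i\alpha}$ and $f_{i\alpha}\in J\cap F^1$.

Thus rigidity says that each variable is recovered from initial forms of $J$ by differentiating only in variables at least as heavy. For example, the weights $(\frac12,\frac12,\frac14,\frac14)$ are admissible and rigid for $(x_1^2+x_2^2+x_3^2x_4^2)$.

If a witness exists, every $S_i$ is non-empty. Hence for each $i\le r$ there is a relation
$$b_1w_1+\dots+b_iw_i=1,\qquad b_l\in\mathbb N,\quad b_i>0. \tag{4}$$

**Proposition 3 (existence).** *Every proper ideal $J\subset P$ has a pair that is both admissible and rigid.*

*Proof.* We fix $x_i$ and $w_i$ one index at a time. After step $i$ we will have parameters $x_1,\dots,x_n$ and rationals $1=w_0\ge w_1\ge\dots\ge w_i>0$ such that:

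- The $n$ weights $(w_1,\dots,w_i,w_i,\dots,w_i)$ are admissible.
- For each $j\le i$, we have $x_j=D_1\cdots D_mf$ for some $f\in J$ and derivations $D_\nu$. Here $D_\nu$ kills $x_1,\dots,x_{l_\nu-1}$, with $1\le l_\nu\le j$ and $\sum_\nu w_{l_\nu}=1-w_j$.

For $i=0$ any parameters will do, since $J\subset\mathfrak m_P$.

Suppose step $i-1$ is done and $i\le n$. Let $u\in[0,w_{i-1}]$ be the least real number such that every monomial occurring in an element of $J$ has weight at least $1$ for $(w_1,\dots,w_{i-1},u,\dots,u)$. If $u=0$, stop, with $r=i-1$.

If $u>0$, some $f\in J$ contains a monomial $x^\beta$ of weight exactly $1$ that involves one of $x_i,\dots,x_n$. Otherwise $u$ could be decreased slightly, because only finitely many monomials have weight at most $2$. In particular $u$ is rational. Renumber $x_i,\dots,x_n$ so that $\beta_i>0$, and write $x^\beta=x^\alpha x_i$. Put $w_i=u$ and $g=\partial^\alpha f$.

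All monomials of $g$ have weight at least $w_i$. The monomial $x_i$ occurs in $g$, as the characteristic is zero. Each $\partial/\partial x_l$ kills the $x_m$ with $m<\min(l,i)$, and $\sum_l\alpha_lw_{\min(l,i)}=1-w_i$. By Lemma 1(a), replacing $x_i$ by $g$ completes step $i$. If $i=n$, stop, with $r=n$.

The final pair is admissible. For this pair, apply (2) repeatedly to $x_j=D_1\cdots D_mf$. This expresses $X_j$ as a $k$-linear combination of the $\partial^\alpha\operatorname{in}_1f$ with $\alpha\in S_j$. So the pair is rigid. ∎

**Proposition 4 (comparison).** *Let $(x,w)$ be rigid for $J$, with centre $F$. Let $\mathfrak q$ be a prime of $P$ and $Q=\widehat{P_{\mathfrak q}}$. Let $(y,v)$ be a pair in $Q$ that is admissible for $JQ$, with centre $G$. Then $v\ge w$. If $v=w$, then $G=FQ$, and in particular $x_1,\dots,x_r\in\mathfrak q$.*

*Proof.* Assume $v\le w$. We must show that $v=w$ and $G=FQ$. For $i=1,\dots,r$ in turn, we arrange that $x_i=y_i$ and prove that $v_i=w_i$. The coordinate changes will preserve $F$, its initial forms, and $G$.

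Suppose this is done for all indices below $i$. Then $v_i\le w_i$. The derivations $\partial_l=\partial/\partial x_l$ extend to $Q$, and $\partial_l$ kills $y_m=x_m$ for $m<\min(l,i)$. By Lemma 1(b), $\partial_l$ lowers $G$ by at most $w_l$ if $l<i$, and by at most $v_i$ if $l\ge i$. So whenever $w_l\ge w_i$, it lowers both $F$ and $G$ by at most $w_l$.

The elements $f_{i\alpha}$ of Definition 2 lie in $F^1\cap G^1$. Therefore
$$g=\sum_{\alpha\in S_i}\partial^\alpha f_{i\alpha}\in F^{w_i}\cap G^{w_i},$$
and the $F$-initial form of $g$ is $X_i$, by (2) and (3). Replace $x_i$ by $g$, using Lemma 1(a). Now $x_i\in G^{w_i}$.

The derivation $\partial_i$ of the new coordinates kills $y_1,\dots,y_{i-1}$. Hence
$$1=\partial_ix_i\in G^{w_i-v_i},$$
which forces $v_i=w_i$. Now apply (2), for $G$, to $\partial_ix_i=1$. It shows that the $G$-initial form of $x_i$ contains a monomial $Y_m$ with $m\ge i$ and $v_m=v_i$. Swap $y_m$ and $y_i$, and replace $y_i$ by $x_i$ using Lemma 1(a). This completes the step.

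At the end, $v_{r+1}\le w_{r+1}=0$. So $v=w$ and $G=FQ$. ∎

Taking $\mathfrak q=\mathfrak m_P$, we see that all admissible rigid pairs for $J$ have the same weights $w(J)$ and the same centre $F_J$. Moreover, $w(J)$ is the least weight sequence of any admissible pair.

## 3. The invariant of a local ring

Let $I$ be a proper radical ideal of a ring. Let $h(I)$ be the largest height of a minimal prime of $I$, and let $K(I)$ be the intersection of the minimal primes of that height. Put
$$I^\flat=I+K(I)^2 .$$
If all minimal primes of $I$ have the same height, then $I^\flat=I$.

**Lemma 5.** *Let $P\to Q$ be a flat ring map, and suppose $I\subset P$ and $IQ$ are proper radical ideals. If $K(I)Q=Q$, then $h(IQ)<h(I)$. Otherwise $h(IQ)=h(I)$ and $(IQ)^\flat=I^\flat Q$.*

*Proof.* By going-down and the dimension formula, a minimal prime of $IQ$ contracts to a minimal prime of $I$ of the same height. Let $L$ be the intersection of the minimal primes of $I$ of height less than $h(I)$. Then $K(I)=I:L$, so $K(I)Q=IQ:LQ$. This is the intersection of the minimal primes of $IQ$ that do not contain $L$, which are those of height $h(I)$. ∎

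Let $A$ be a reduced excellent local ring. In any presentation $\hat A=P/I$, the ideal $I$ is radical. Using a minimal presentation, define
$$\iota(A)=\big(h(I),\,-w(I^\flat)\big),\qquad \hat F_A=\text{the image of }F_{I^\flat}\text{ in }\hat A .$$
The function $\operatorname{inv}$ will be an order-preserving relabelling of $\iota$.

If $A$ is regular, then $I=0$ and $\iota(A)=0$. Otherwise $h(I)>0$ and $0\ne I^\flat\subset\mathfrak m_P^2$, so $\iota(A)>0$, $r\ge1$ and $w_1\le\frac12$.

For any presentation, $h(I)$ equals $\dim P$ minus the least dimension of a component of $\operatorname{Spec}\hat A$. So $h(I)$ is strictly larger for a non-minimal presentation than for a minimal one. Hence
$$\iota(A)\le\big(h(I),-w(I^\flat)\big)\quad\text{for every presentation.} \tag{5}$$

**Lemma 6 (functoriality).** *Let $A\to B$ be a flat local map of reduced excellent local rings, with regular closed fibre. Then $\iota(B)=\iota(A)$, $\hat F_B=\hat F_A\hat B$, and $\operatorname{edim}A\le\operatorname{edim}B$.*

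*Proof.* Take a minimal presentation $\hat A=P/I$ with $P=k[[x]]$. Extend the image of $k$ in $\hat B$ to a coefficient field $k'$. Map $Q=k'[[x,z]]$ onto $\hat B$ by sending $z$ to lifts of regular parameters of the closed fibre.

The surjection $Q/IQ\to\hat B$ is an isomorphism modulo $\mathfrak m_A$. As $\hat B$ is flat over $\hat A$, its kernel $H$ satisfies $H=\mathfrak m_AH$, so $H=0$. Thus $\hat B=Q/IQ$ is a minimal presentation.

The map $P\to Q$ is flat and local, so Lemma 5 gives $h(IQ)=h(I)$ and $(IQ)^\flat=I^\flat Q$. An admissible rigid pair for $I^\flat$, with weight $0$ given to $z$, is admissible and rigid for $I^\flat Q$, with the same witness. ∎

The next statement is the form in which we use Proposition 4.

**Proposition 7.** *Let $A$ be a reduced excellent local ring, $\hat A=P/I$ any presentation, and $(x,w)$ a pair that is rigid for $I^\flat$. Let $\mathfrak q\supset I$ be a prime of $P$, and let $\mathfrak p$ be the prime of $A$ below $\mathfrak q/I$.*

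(a) *We have $\iota(A_{\mathfrak p})\le(h(I),-w)$, with strict inequality unless $x_1,\dots,x_r\in\mathfrak q$.*

(b) *Suppose that the presentation is minimal, the pair is also admissible, and $x_1,\dots,x_r\in\mathfrak q$. Then $\iota(A_{\mathfrak p})=\iota(A)$. Moreover, $\hat F_A$ and $\hat F_{A_{\mathfrak p}}$ have the same extension to the completion $C$ of $\hat A_{\mathfrak q}$.*

*Proof.* Put $Q=\widehat{P_{\mathfrak q}}$, so that $C=Q/IQ$. By excellence, $C$ is reduced and Lemma 6 applies to $A_{\mathfrak p}\to C$. So $\iota(A_{\mathfrak p})=\iota(C)$ and $\hat F_{A_{\mathfrak p}}C=\hat F_C$.

(a) Apply (5) to $C=Q/IQ$. If $K(I)\not\subset\mathfrak q$, then $h(IQ)<h(I)$ by Lemma 5, and we are done. Otherwise $h(IQ)=h(I)$ and $(IQ)^\flat=I^\flat Q$. Proposition 4 then gives $w(I^\flat Q)\ge w$, strictly unless $x_1,\dots,x_r\in\mathfrak q$.

(b) Let $F=F(x,w)$. Since $K(I)^2\subset F^1\subset\mathfrak q$, we are in the second case above. As $P/(x_1,\dots,x_r)$ is regular of codimension $r$, the elements $x_1,\dots,x_r$ are part of a regular system of parameters of $Q$. With the weights $w$ they give an admissible pair for $I^\flat Q$. By Proposition 4, $w(I^\flat Q)=w$ and $F_{I^\flat Q}=FQ$.

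Finally, $IQ\subset F^1Q\subset\mathfrak m_Q^2$, because $w_1\le\frac12$. So $C=Q/IQ$ is a minimal presentation. Hence $\iota(C)=\iota(A)$ and $\hat F_C=\hat F_AC$. ∎

In particular, $\iota(A_{\mathfrak p})\le\iota(A)$ for every prime $\mathfrak p$ of $A$.

**Remark 8.** Part (b) would fail with $I$ in place of $I^\flat$. In $k[[a,b,c,z]]$, let $I$ define the union of the three planes $ab=bc=ca=0$ and the line spanned by $(2,2,-1,0)$. Then $I\subset(a,b,c)^2$, and $I$ contains the non-degenerate form $ab+bc+ca$. So $F_I$ gives weight $\frac12$ to $a,b,c$, and is supported on the whole $z$-axis. But $h=3$ at the origin and $h=2$ at the generic point of that axis.

The 2019 version of [McQ] combines this same first entry $h$ with the centre of $I$ itself, so it needs an adjustment on such examples. Passing to $I^\flat$ forces the centre into the locus where $h$ is maximal.

## 4. The centre is algebraic

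**Proposition 9.** *Let $A$ be a singular reduced excellent local ring. Let $\hat A=P/I$ be a minimal presentation, and let $(x,w)$ be admissible and rigid for $I^\flat$, with centre $F$.*

(a) *There is a prime $\mathfrak z\subset A$ with $\mathfrak z\hat A=(x_1,\dots,x_r)\hat A$. The ring $A/\mathfrak z$ is regular, and $\iota(A_{\mathfrak p})=\iota(A)$ if and only if $\mathfrak p\supset\mathfrak z$.*

(b) *For $0<t\le1$, the preimage $E^t\subset A$ of $\hat F^t_{A_{\mathfrak z}}$ is $\mathfrak z$-primary, and $E^t\hat A=\hat F^t_A$.*

(c) *The pair can be chosen so that the images $\xi_1,\dots,\xi_n$ of $x_1,\dots,x_n$ lie in $A$.*

*Proof.* (a) Since $I\subset(x_1,\dots,x_r)$, the ideal $\mathfrak Z=(x_1,\dots,x_r)\hat A$ is prime, with regular quotient. By Proposition 7, a prime $\mathfrak q$ of $\hat A$ contains $\mathfrak Z$ if and only if $\iota(A_{\mathfrak q\cap A})=\iota(A)$. This condition depends only on $\mathfrak q\cap A$.

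Put $\mathfrak z=\mathfrak Z\cap A$. Every minimal prime of $\mathfrak z\hat A$ lies over $\mathfrak z$, hence contains $\mathfrak Z$, hence equals $\mathfrak Z$. Since $\mathfrak z\hat A$ is radical, it equals $\mathfrak Z$. The other claims follow by faithful flatness.

(b) Let $C$ be the completion of $\hat A_{\mathfrak Z}$. By Proposition 7(b), $\hat F^t_AC=\hat F^t_{A_{\mathfrak z}}C$. This ideal is proper and contains a power of $\mathfrak z$. By faithful flatness, the same is true of $\hat F^t_{A_{\mathfrak z}}$. So $E^t$ is $\mathfrak z$-primary and generates $\hat F^t_{A_{\mathfrak z}}$.

Thus $E^t\hat A$ and $\hat F^t_A$ have the same extension to $C$. It remains to see that both are $\mathfrak Z$-primary, since such ideals are contracted from $C$. For $E^t\hat A$ this follows from (a) and flatness. For $\hat F_A^t$, note that $I\subset F^t$ because $t\le1$. So $\hat A/\hat F^t_A=P/F^t$. This ring is free over $k[[x_{r+1},\dots,x_n]]$, and $\mathfrak Z$ is nilpotent in it. Hence all its zero divisors lie in $\mathfrak Z$.

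(c) For $i\le r$, the image of $x_i$ lies in $E^{w_i}\hat A=E^{w_i}+\mathfrak m_AE^{w_i}\hat A$. So we can move it into $A$ by changing $x_i$ by an element of $\mathfrak m_PF^{w_i}$. For $i>r$, we can do so by changing $x_i$ by an element of $\mathfrak m_P^2$. By Lemma 1(a) and (1), neither $F$ nor the initial forms change. ∎

## 5. Semicontinuity

**Proposition 10.** *Let $R$ be a reduced excellent ring. The function $\mathfrak p\mapsto\iota(R_{\mathfrak p})$ is upper semicontinuous and takes finitely many values.*

*Proof.* We know that $\iota$ does not decrease under specialisation. We show that, for each $\mathfrak p$, we have $\iota\le\iota(R_{\mathfrak p})$ on a dense open subset of $V(\mathfrak p)$. This suffices. Indeed, $\iota$ is then constant on that subset, and noetherian induction partitions $\operatorname{Spec}R$ into finitely many locally closed sets on which $\iota$ is constant. Each set $\{\iota\ge c\}$ is then constructible and stable under specialisation, hence closed.

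If $A=R_{\mathfrak p}$ is regular, use openness of the regular locus. Otherwise, choose $\hat A=P/I$, $(x,w)$ and $\xi$ as in Proposition 9(c). We may invert elements of $R\setminus\mathfrak p$ finitely often. So assume that:

- $\xi_1,\dots,\xi_n$ lie in $R$ and generate $\mathfrak p$;
- $R/\mathfrak p$ is regular;
- every minimal prime $\mathfrak a$ of $R$ lies in $\mathfrak p$.

Let $K_R$ be the intersection of those $\mathfrak a$ for which $\operatorname{ht}(\mathfrak p/\mathfrak a)$ is least.

*The first entry.* Let $B$ be the local ring of $R$ at a point of $V(\mathfrak p)$, with residue field $k'$, and put $e=\dim B/\mathfrak pB$. There is a presentation
$$\hat B=P'/I',\qquad P'=k'[[y_1,\dots,y_n,z_1,\dots,z_e]],$$
in which $y_i\mapsto\xi_i$ and the $z_j$ map to lifts of regular parameters of $B/\mathfrak pB$.

By excellence, every component of $\hat B/\mathfrak a\hat B$ has dimension $\operatorname{ht}(\mathfrak p/\mathfrak a)+e$. The corresponding minimal primes of $I'$ therefore have height $n-\operatorname{ht}(\mathfrak p/\mathfrak a)$. The same computation applies to $\hat A=P/I$. It follows that $h(I')=h(I)$, and that $I'^\flat$ and $I^\flat$ are the preimages of $K_R^2\hat B$ and $K_R^2\hat A$.

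*Spreading out the witness.* Let $\operatorname{in}_1f$ be a member of the witness, where $f=\sum_{w\cdot\gamma\ge1}c_\gamma x^\gamma\in I^\flat$. In $\hat A$ we have
$$\sum_\gamma c_\gamma\xi^\gamma\equiv0\pmod{K_R^2}. \tag{6}$$
This is a linear condition on the vector $(c_\gamma)$. By flatness, its solutions over $\hat A$ are generated by its solutions over $A$. So there is a solution over $A$ with the same residues $\bar c_\gamma$. After inverting one more element, it is a solution over $R$.

Do this for the finitely many members of the witness. The witness now has coefficients in $R/\mathfrak p$, and the identities (3) hold over that domain. So it specialises to a witness over $k'$, for every $B$ as above.

Lift the $c_\gamma\in R$ to $c'_\gamma\in P'$. By (6), the elements $\sum c'_\gamma y^\gamma$ lie in $I'^\flat$. With weights $w$ on $y_1,\dots,y_r$, their initial forms make up the specialised witness. So this pair is rigid for $I'^\flat$. Proposition 7(a), at the maximal ideal, gives $\iota(B)\le(h(I),-w)=\iota(A)$. ∎

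## 6. The blow-up

Let $X$ be a stack. By Lemma 6, $\iota$ can be computed in any étale chart, and defines a function on $|X|$ compatible with regular morphisms. By Proposition 10, this function is upper semicontinuous and takes finitely many values.

If $X$ is regular, put $M(X)=X$. Otherwise, let $(h,-w)$ be the maximum of $\iota$, and let $Z$ be the reduced closed substack where it is attained. By Proposition 9(a), $Z$ is regular.

On an excellent affine chart $\operatorname{Spec}R$, write $Z$ as a disjoint union of irreducible components $V(\mathfrak z_j)$. For $0<t\le1$, let $\mathcal E^t\subset R$ be the intersection over $j$ of the preimages of $\hat F^t_{R_{\mathfrak z_j}}$. For all $t$, put
$$\mathcal F^t=\sum_{w\cdot\alpha\ge t}\ \prod_{i=1}^r(\mathcal E^{w_i})^{\alpha_i}.$$
By Proposition 9(b),
$$\mathcal F\text{ is trivial outside }Z,\quad\text{and}\quad \mathcal F\hat A=\hat F_A\ \text{ for the local ring }A\text{ of }R\text{ at each point of }Z. \tag{7}$$
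An ideal is determined by its completions, so (7) characterises $\mathcal F$. By Lemma 6, these filtrations are compatible with étale maps of charts, and so define a filtration on $X$.

At a point of $Z$, take $\xi$ as in Proposition 9(c). The ideals $\mathcal E^{w_i}$ and $F(\xi,w)^{w_i}$, for $i\le r$, agree in the completion, hence near the point. So $\mathcal F=F(\xi,w)$ near the point. By Proposition 9(a), $\xi_1,\dots,\xi_r$ generate the ideal of $Z$ near it. Thus $\mathcal F$ is a regular weighted centre. By (4), the greatest common divisor of the $Nw_i$ divides $N$, so it is $1$ by minimality of $N$. Put
$$M(X)=\mathrm{Bl}_{\mathcal F}X .$$

**Proposition 11 (the drop).** *If $p'\in|M(X)|$ lies over $p\in|Z|$, then $\iota(p')<\iota(p)$ and $\operatorname{edim}(p')\le\operatorname{edim}(p)$. Embedding dimensions are taken in étale charts.*

*Proof.* Let $A$ be the local ring of a chart at $p$. Take $\hat A=P/I$, $(x,w)$ and $\xi$ as in Proposition 9(c). Put $F=F(x,w)$ and $K=K(I)$.

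*The vertex.* Let $\mathcal R_A$ and $\mathcal R_P$ be the extended Rees algebras of $F(\xi,w)$ and $F$. With $s=T^{-1}$, $\xi_i'=\xi_iT^{Nw_i}$ and $x_i'=x_iT^{Nw_i}$, we have
$$\mathcal R_A=A[s,\xi'_1,\dots,\xi'_r],\qquad \mathcal R_P=P[s,x'_1,\dots,x'_r].$$
In each algebra, the maximal ideal of degree $0$ and all pieces of non-zero degree together form a maximal ideal, the *vertex*. It contains every proper homogeneous ideal.

Let $A'$ be the localisation of $\mathcal R_A$ at its vertex. It is reduced and excellent. Let $P'$ be the completion of $\mathcal R_P$ at its vertex. The element $s$ is not a zero divisor, and
$$\mathcal R_P/(s)=\operatorname{gr}_FP=k[[x_{r+1},\dots,x_n]][X_1,\dots,X_r].$$
So $P'$ is regular of dimension $n+1$, with parameters $x'_1,\dots,x'_r,x_{r+1},\dots,x_n,s$.

For an ideal $\mathfrak a\subset P$, put $\tilde{\mathfrak a}=\mathcal R_P\cap\mathfrak a[T^{\pm1}]$. By flatness, $\mathcal R_A\otimes_A\hat A$ is the extended Rees algebra of $\hat F_A$, which is $\mathcal R_P/\tilde I$. So we have a presentation $\widehat{A'}=P'/I'$, with $I'=\tilde IP'$.

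Since $\mathcal R_P[1/s]=P[T^{\pm1}]$, the minimal primes of $\tilde I$ are the $\tilde{\mathfrak a}$ with $\mathfrak a$ a minimal prime of $I$, and $\operatorname{ht}\tilde{\mathfrak a}=\operatorname{ht}\mathfrak a$. They are homogeneous, so they lie in the vertex. Lemma 5 now gives
$$h(I')=h(I),\qquad I'^\flat=(\tilde I+\tilde K^2)P'.$$

*The witness survives.* We claim that $fT^N\in\tilde I+\tilde K^2$ for every $f\in I^\flat$. For $f\in I$ this holds because $I\subset F^1$. It remains to treat $f=g_1g_2$ with non-zero $g_1,g_2\in K$. Let $d_j/N$ be the least weight of a monomial of $g_j$. As $\operatorname{gr}_FP$ is a domain and $f\in F^1$, we have $d_1+d_2\ge N$. Then
$$fT^N=s^{d_1+d_2-N}(g_1T^{d_1})(g_2T^{d_2})\in\tilde K^2 ,$$
which proves the claim.

If $f=\sum_{w\cdot\gamma\ge1}c_\gamma x^\gamma\in I^\flat$, then
$$fT^N=\sum_{w\cdot\gamma\ge1}c_\gamma\,s^{N(w\cdot\gamma-1)}\,x'^\gamma\ \in I'^\flat .$$
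With weights $w$ on $x'_1,\dots,x'_r$, this element has the same initial form as $f$. So this pair in $P'$ is rigid for $I'^\flat$, with the same witness.

*Conclusion.* The point $p'$ is the image of a prime $\mathfrak p\subset\mathcal R_A$ that does not contain all the $\xi_i'$. Replacing $\mathfrak p$ by the generic point of its $\mathbb G_m$-orbit, we may assume that it is homogeneous. It then lies in the vertex, so it is a prime of $A'$.

Choose a prime $\mathfrak q\supset I'$ of $P'$ above $\mathfrak p$. It does not contain all the $x'_i$. The quotient map by $\mathbb G_m$ is smooth, so Lemma 6 and Proposition 7(a) give
$$\iota(p')=\iota(A'_{\mathfrak p})<(h(I),-w)=\iota(p).$$
Since $\mathfrak q$ is not maximal, Lemma 6 also gives
$$\operatorname{edim}(p')\le\operatorname{edim}A'_{\mathfrak p}\le\dim P'_{\mathfrak q}\le n=\operatorname{edim}(p).\qquad∎$$

## 7. Proof of the theorem

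**Integer values.** Fix $w_1,\dots,w_{i-1}$. Among the positive numbers $w_i$ satisfying a relation (4), only finitely many exceed any given $\varepsilon>0$. List these numbers in decreasing order, and let $m_i\ge1$ be the position of $w_i$ in the list. At a singular point with $\iota=(h,-w)$, put
$$\operatorname{inv}=(h,\ 0,m_1,\ 0,m_2,\ \dots,\ 0,m_r,\ 1,\ 0,0,\dots).$$
At a regular point, put $\operatorname{inv}=0$.

This relabelling is strictly increasing. Indeed, suppose $(h,-w)<(h,-w')$, and let $i$ be the first index with $w_i\ne w_i'$, so that $w_i>w_i'$. If $w_i'>0$, then $m_i<m_i'$. If $w_i'=0$, the first sequence has a $0$ where the second has its final $1$. So everything proved for $\iota$ holds for $\operatorname{inv}$.

**Properties (M1)–(M5).** Property (M1) holds by construction. The substack $Z$ lies in the singular locus, which is nowhere dense. The open set $s\ne0$ of $M(X)$ is dense and is identified with $X\setminus Z$. So $M(X)\to X$ is birational.

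Property (M4) follows from Lemma 6. In the situation of (M3), Lemma 6 and (7) show that the centre of $X'$ equals the pull-back of the centre of $X$. Flat base change then gives (M3). These identifications come from equalities of ideals, so they are compatible with composition and with 2-morphisms.

Over $X\setminus Z$, the invariant is unchanged and is less than $\operatorname{inv}(X)$. Over $Z$, it drops by Proposition 11. This proves (M5), and (M2) follows.

**Termination.** Sequences of unbounded length are not well ordered, so one more argument is needed. Suppose that every $X_j=M^j(X)$ is singular. Then the values $c_j=\operatorname{inv}(X_j)$ strictly decrease.

Let $W_j\subset|X_j|$ be the set of points whose invariant is at least $c_m$ for some $m$. It is non-empty. It is closed, because $\operatorname{inv}_{X_j}$ is upper semicontinuous with finitely many values. By Proposition 11, $W_{j+1}$ maps into $W_j$. The images of the $W_j$ in $|X|$ thus form a decreasing chain of non-empty closed sets, so they have a common point $p$.

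Let $d_j$ be the maximum of the invariant over the points of $X_j$ above $p$. Then $c_m\le d_j\le c_j$ for some $m$, and so $d_{m+1}\le c_{m+1}<d_j$. Hence the set $\{d_j\}$ has no least element.

On the other hand, Proposition 11 shows that every point above $p$ has $r\le e$, where $e=\operatorname{edim}(p)$. So all the $d_j$ lie in the well-ordered set $\mathbb N^{2e+2}$. This contradiction completes the proof. ∎
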